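\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\title{\textbf{Simplices with Few Normals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Nasonov, Panina and Siersma asked how many concurrent normals a convex polytope
of dimension $n$ must have. The known lower bounds are linear in $n$, and the known
upper bound is exponential. We determine the answer up to a logarithmic factor, by
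constructing simplices with at most $48\,n\log_2 n$ normals through any interior point.
\end{abstract}

\section{Introduction}

Let $P\subset\RR^n$ be a convex polytope and $y$ a point in its interior.
A point $z\in\partial P$ is the foot of a \emph{normal} from $y$ if $z-y$ is
perpendicular to a hyperplane that supports $P$ at $z$. We count normals by their feet,
and we set
\[
\cN(P)\,:=\,\max_{y\in \operatorname{int}P}\,\#\{\text{normals from } y\}
\qquad\text{and}\qquad
\cN_n\,:=\,\min_{P\subset \RR^n}\,\cN(P).
\]
Thus $\cN_n$ is the number of concurrent normals that every $n$-dimensional polytope
is guaranteed to have. The problem of finding $\cN_n$ was posed by Nasonov, Panina and
Siersma \cite[Question~Q1]{NPS}. They proved that $\cN(P)\geq 2n+2$ for all $P$, and they
observed that each face contains at most one foot in its relative interior
\cite[Theorem~1]{NPS}. Hence
\begin{equation}\label{eq:old}
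2n+2\,\,\leq\,\,\cN_n\,\,\leq\,\,2^{n+1}-2\qquad\text{for } n\geq 2.
\end{equation}

\begin{example}[Regular simplices]
The center of a regular simplex sends a normal to the center of every proper face.
These $2^{n+1}-2$ normals persist under small perturbations.
So, general position alone does not improve the upper bound in \eqref{eq:old}.
\end{example}

\begin{example}[Low dimensions]
Every triangle has $\cN(P)=6$. Generic $3$-polytopes have $\cN(P)\geq 10$
by \cite{NP1}, and some tetrahedra attain this value \cite{NPS}. Generic
$4$-simplices have $\cN(P)\geq 14$ by \cite{NP3}. The same article reports an
example of Meroni with $\cN(P)=14$.
\end{example}

The question is the polyhedral version of the concurrent normals conjecture, which predicts
$2n$ normals through some interior point of any convex body in $\RR^n$. We refer to
Heil \cite{Heil} and Pardon \cite{Pardon} for $n=3,4$. In mechanics, the normals from $y$
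are the static equilibria of a body with center of mass $y$; see \cite{LV}. In algebraic
geometry, their complex analogues are counted by the Euclidean distance degree \cite{DHOST}.
For polytopes of arbitrary dimension, progress has concerned the lower bound.
Nasonov and Panina \cite{NP2} raised it to $2n+4$ for generic simple polytopes with $n\geq3$.
A recent summary is \cite{Siersma}. To our knowledge, no subexponential upper bound
was available. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $n\geq 2$ there is a nonempty open set of simplices $P\subset\RR^n$ with
$\,\cN(P)\leq 48\,n\log_2 n$. Consequently,
\[
2n+2\,\,\leq\,\,\cN_n\,\,\leq\,\,48\,n\log_2 n .
\]
\end{theorem}

Hence $\cN_n=n^{1+o(1)}$, and the same holds if the minimum is restricted to generic
simple polytopes. We do not determine the exact value of $\cN_n$, and we have not
optimized the constant. Our simplices have the facet normals
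\[
(-1)^i\,(1,t_i,t_i^2,\ldots,t_i^{n-1}),\qquad i=1,\ldots,n+1,
\]
where $1=t_1<\cdots<t_{n+1}<2$ and the differences $t_{i+1}-t_i$ decrease
sufficiently fast.

The proof occupies the remaining four sections. In Section~\ref{s:2} we omit the condition
imposed by the last facet. The normals then move on a piecewise linear curve, and total
positivity embeds this curve in a plane. In Section~\ref{s:3} we formulate an inequality for the
intersections of the curve with monotone staircases. We state the inductive step for this
inequality and deduce Theorem~\ref{thm:main} from it. Section~\ref{s:4} describes how
a staircase degenerates when the last two nodes $t_i$ collide. The inductive step is proved
in Section~\ref{s:5}.

\section{Curves from Totally Positive Matrices}\label{s:2}

We first introduce a compact family of matrices that is closed under elimination of variables.
Fix $n\geq2$ and put $\gamma(t)=(1,t,\ldots,t^{n-1})^T$. Let $Q$ be a symmetric
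$n\times n$ matrix. For $r$-tuples $U,V$, with Vandermonde determinants $\Delta(U),\Delta(V)$, we set
\[
\Psi(U,V)\,\,:=\,\,\frac{\det\bigl[\gamma(u_i)^TQ\,\gamma(v_j)\bigr]}{\Delta(U)\,\Delta(V)},
\qquad \Psi(\emptyset,\emptyset):=1.
\]
This is a polynomial, symmetric in $U$ and in $V$. It vanishes for $r=n+1$.
Suppose that $r\leq n$ and $Q=I$. By the Cauchy--Binet formula, $\Psi$ is a
nonempty sum of products of Schur polynomials, so it is positive on $[1,2]^{2r}$.
We fix a closed ball $\mathcal Q$ of positive definite matrices, centered at $I$,
on which this positivity persists for all $r\leq n$.

For $Q\in\mathcal Q$ and a tuple $S$ of at most $n$ points in $[1,2]$, let
$K_S(u,v):=\Psi(Su,Sv)/\Psi(S,S)$. Here juxtaposition denotes concatenation, and repeated
points are allowed. Sylvester's determinant identity gives
\begin{equation}\label{eq:sylvester}
\det\bigl[K_S(u_i,v_j)\bigr]\,\,=\,\,\Delta(U)\,\Delta(V)\,\frac{\Psi(SU,SV)}{\Psi(S,S)} .
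\end{equation}
For $|S|<n$, the $2\times2$ case of this identity reads
\begin{equation}\label{eq:schur}
K_S(u,v)-\frac{K_S(u,t)K_S(t,v)}{K_S(t,t)}\,\,=\,\,(u-t)(v-t)\,K_{St}(u,v).
\end{equation}

An \emph{admissible matrix} on the nodes $t_1<\cdots<t_{k+1}$ in $[1,2]$ is a matrix
$K=[K_S(t_i,t_j)]$ with $Q\in\mathcal Q$ and $|S|+k\leq n$.
By \eqref{eq:sylvester}, all its minors of order at most $k$ are positive.
Its determinant is positive if $|S|+k<n$, and zero otherwise.

For $\lambda\in\RR^{k+1}$ we always write $\xi=K\lambda$.
A \emph{hook} with \emph{corner} $(\alpha,\beta)$ and \emph{orientation} $o=\pm1$ is the set
\[
(\alpha,\beta)\,+\,o\cdot\{(u,v)\in\RR^2\,:\,u\leq 0\leq v,\ uv=0\}.
\]
It consists of a horizontal ray and a vertical ray. Removing the corner leaves two \emph{open rays}.
Any two points of a hook are comparable in the coordinatewise order on $\RR^2$.
Given hooks $H_1,\ldots,H_k$, with corners $(\alpha_i,\beta_i)$ and orientations $o_i$, we
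define the \emph{curve} $C$ and its projection $\pi$ by
\[
C\,:=\,\bigl\{\lambda\in\RR^{k+1}:(\xi_i,\lambda_i)\in H_i\ \text{ for } i=1,\ldots,k\bigr\},
\qquad \pi(\lambda)\,:=\,(\xi_{k+1},\lambda_{k+1}).
\]
This is a linear complementarity problem with one condition omitted, a device that goes
back to Lemke \cite{Lemke}; see also \cite{CPS}.

The \emph{order} $\delta(x)$ of a point $x\in C$ is the number of indices $i\leq k$ for which
$(\xi_i,\lambda_i)$ is the corner of $H_i$. Points of order zero are \emph{regular}, and all
others are \emph{breakpoints}. The curve is \emph{conical} if it has a point of order $k$,
called the \emph{apex}. This is always the case for $k\leq1$.

The curve $C$ lies in the union of the $2^k$ lines
\[
\ell_A\,=\,\{\,\xi_i=\alpha_i \text{ for } i\in A,\ \ \lambda_i=\beta_i \text{ for } i\in\{1,\ldots,k\}\setminus A\,\},
\qquad A\subseteq\{1,\ldots,k\}.
\]
The coordinate $\lambda_{k+1}$ is a parameter on $\ell_A$. The derivative of $\xi_{k+1}$ with
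respect to it is the ratio of the principal minors of $K$ indexed by $A\cup\{k+1\}$ and by $A$.
This is positive unless $K$ is singular and $A=\{1,\ldots,k\}$. The points on that exceptional
line are called \emph{flat}.

\begin{lemma}\label{lem:cone}
Let $C$ be conical and $k\geq1$. Then $C$ consists of its apex and two open half-lines of regular points.
Along both, $\lambda_{k+1}$ tends to $-o_k\infty$, and so does $\xi_{k+1}$ unless the half-line
is flat. If $k\geq2$, then both half-lines lie on the horizontal ray of $H_k$ when $o_{k-1}=o_k$, and both
lie on its vertical ray otherwise.
\end{lemma}

\begin{proof}
Translate the apex to the origin. Consider a point of $\ell_A$ at which $\lambda_{k+1}$ has sign
$\sigma=\pm1$, and put $n_i=\#\{j\in A:j>i\}$. By Cramer's rule, $\lambda_i$ has sign
$-\sigma(-1)^{n_i}$ for $i\in A$, and $\xi_i$ has sign $\sigma(-1)^{n_i}$ for $i\notin A$, $i\leq k$.
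Hence the point lies on $C$ if and only if $o_i=-\sigma(-1)^{n_i}$ for all $i\leq k$.
This means that $\sigma=-o_k$, and that an index $i\geq2$ lies in $A$ exactly when
$o_{i-1}\neq o_i$. The index $1$ is unconstrained.
\end{proof}

\begin{lemma}\label{lem:orders}
Distinct points $x,x'\in C$ satisfy $\delta(x)+\delta(x')\leq k$. The inequality is strict
if $K$ is invertible and $\pi(x),\pi(x')$ have a coordinate in common.
\end{lemma}

\begin{proof}
Let $\lambda=x-x'$ have $r\geq1$ nonzero entries. Suppose that at least $k+1$ of the $2k+2$ entries of
$(\xi,\lambda)$ vanish. Then at least $r$ entries of $\xi$ vanish, so $K$ has a zero minor
of order $r$. This forces $K$ to be singular and all $\lambda_i$ to be nonzero.
Now, the pair $(\xi_i,\lambda_i)$ has a zero if $x$ or $x'$ is at the corner of $H_i$, and it has two
zeros if both are. If $\delta(x)+\delta(x')>k$, then the latter happens for some $i$. Both claims follow.
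\end{proof}

If $(u,v)\neq(0,0)$ and $uv\geq0$, then the \emph{sign} of the pair $(u,v)$ is the sign of $u+v$.

\begin{lemma}\label{lem:sturm}
Let $k\geq1$ and let $\lambda$ be the difference of two distinct points of $C$. Suppose that
$\xi_{k+1}\lambda_{k+1}=0$. Then the pairs $(\xi_k,\lambda_k)$ and $(\xi_{k+1},\lambda_{k+1})$
are nonzero. Their signs agree if $\lambda_{k+1}=0$, and they differ if $\xi_{k+1}=0$.
In particular, $\pi$ is injective on $C$.
\end{lemma}

\begin{proof}
Let $S^-$ and $S^+$ be the least and the greatest number of sign changes that a vector can have
when signs are assigned to its zeros. We use the variation diminishing inequality
$S^+(\xi)\leq S^-(\lambda)$ from \cite{GK,Karlin}. Since $K$ may be singular, we recall its proof.
We can assume $r=S^-(\lambda)<k$. Split the support of $\lambda$ into $r+1$ consecutive blocks
of constant sign. Within each block, add up the columns of $K$ with coefficients $|\lambda_j|$.
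The resulting matrix $B$ has positive maximal minors, and $\pm\xi$ is the alternating sum of its columns.
Suppose that $\xi$ alternates weakly on $r+2$ rows. The determinant of $(\xi\,|\,B)$ on these rows
is zero. Expanding it along the first column shows that $\xi$ vanishes on these rows.
This is impossible, because they form a submatrix of $B$ of rank $r+1$.

In our situation, $\xi_i\lambda_i\geq0$ for all $i$. Let $\sigma_i$ be the sign of
$(\xi_i,\lambda_i)$, chosen arbitrarily if that pair is zero. The number of sign changes of
$\sigma$ is at least $S^-(\lambda)$ and at most $S^+(\xi)$, so it equals both.
If $\lambda_{k+1}=0$, then minimality gives $\sigma_{k+1}=\sigma_k$. If $\xi_{k+1}=0$, then maximality
gives $\sigma_{k+1}=-\sigma_k$. This holds for all choices of $\sigma$, so neither of the last two pairs is zero.
\end{proof}

The embedded curve $\pi(C)$ is a piecewise linear analogue of the shooting curve that Fusco and Rocha
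\cite{FR} used to study equilibria of scalar parabolic equations.

\section{Counting along Staircases}\label{s:3}

The normals of a simplex correspond to the intersections of $\pi(C)$ with one more hook.
For the induction we must allow more corners, and we must count with multiplicities.

\begin{definition}
A \emph{staircase} on $C$ is a sequence $\cE=(E_1,\ldots,E_s)$ of nonempty finite subsets
of $C$, called \emph{steps}, with the following properties:
\begin{itemize}
\item each $\pi(E_j)$ lies on a horizontal or a vertical line;
\item if $x\in E_i$ and $x'\in E_j$ with $i<j$, then $\pi(x)\leq\pi(x')$ coordinatewise;
\item no breakpoint lies in more than two steps.
\end{itemize}
\end{definition}

The points of a staircase are totally ordered by $\pi$, and each step is an interval in this order.
Between consecutive steps there are $s-1$ \emph{gaps}. A gap is \emph{closed} if its two steps share
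a breakpoint, and \emph{open} otherwise. If there are $q$ open gaps and $c$ closed gaps, then we put
\[
g\,:=\,q+c/2 .
\]
For a breakpoint $x$ we set $d(x)=\delta(x)$ if it lies in one step, and $d(x)=\delta(x)+\frac12$
if it lies in two. For a regular point we set $d(x)=0$.

Let $f:[0,\infty)\to\RR$ be the continuous function with $f(1)=2$ that has slope $22$ on $[0,1]$
and slope $22+48\lfloor\log_2 j\rfloor$ on $[j,j+1]$ for each integer $j\geq1$. It is convex.
Its slope equals $22$ on $[0,2]$, and it is at least $70$ beyond that interval.
The \emph{weight} of a point of $\cE$ is
\[
w(x)\,:=\,\begin{cases}
\#\{j:x\in E_j\} & \text{if $x$ is regular and not flat},\\
0 & \text{if $x$ is regular and flat},\\
f(d(x)) & \text{if $x$ is a breakpoint and not flat},\\
f(d(x))+2(\delta(x)-1) & \text{if $x$ is a flat breakpoint}.
\end{cases}
\]
Let $W$ be the sum of all weights. We put $\chi=1$ if $K$ is singular and $\chi=0$ otherwise.
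Flat points and terms involving $\chi$ may be ignored on a first reading.

One more invariant is needed. The \emph{outer step} of $\cE$ is $E_1$ if $o_k=1$, and it is $E_s$
if $o_k=-1$. We put $b=1$ if $\cE$ has a point of order greater than $k/2$ that is at the corner of
$H_k$ and does not lie in the outer step. Otherwise we put $b=0$.

\begin{definition}
An admissible matrix of size $k+1$ is \emph{good} if, for all hooks whose curve is not conical,
every staircase with $k+s\leq n+2$ satisfies
\begin{equation}\label{eq:good}
W\,\,\leq\,\,f(k-1+g)-20q+10+4b+2\chi(k-1).
\end{equation}
A set of nodes is \emph{good} if all admissible matrices on it are good.
\end{definition}

Sets of one or two nodes are good, since all their curves are conical.
Conical curves can be handled directly. Let $k\geq1$. By Lemma~\ref{lem:cone}, a step through the
apex has no other point of positive weight, and any other step has at most two. Hence
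\begin{equation}\label{eq:conical}
W\,\leq\,\begin{cases}
f(k+c/2)+2q+2\chi(k-1) & \text{if the apex is a point of $\cE$},\\
2q+2 & \text{otherwise}.
\end{cases}
\end{equation}
Here $c\leq1$ in the first case and $c=0$ in the second. The first bound is valid in both cases.
All slopes of $f$ are at least $22$, so \eqref{eq:good} and \eqref{eq:conical} imply
\begin{equation}\label{eq:all}
W\,\,\leq\,\,f(k+g)-20q+2\chi(k-1)
\end{equation}
for every curve of a good matrix with $k\geq1$, whenever $k+s\leq n+2$.

Any nonempty set of points of $\cE$ inherits a staircase, formed by its nonempty intersections with
the steps. Its points keep their weights. We estimate such pieces using smaller matrices.

\begin{lemma}\label{lem:restrict}
Suppose that all points of a staircase lie on the same open ray of $H_i$. Then the node $t_i$
can be removed: the staircase corresponds to one for an admissible matrix on the other nodes, with the same orders,
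gaps and weights. The orientations $o_j$ with $j>i$ are unchanged. The new matrix is singular if and only if
$K$ is singular and the ray is vertical.
\end{lemma}

\begin{proof}
On the horizontal ray, $\lambda_i$ is constant, and we pass to a principal submatrix.
On the vertical ray, $\xi_i$ is constant, and we eliminate $\lambda_i$. By \eqref{eq:schur}, the coordinates
$\xi_j/(t_j-t_i)$ and $(t_j-t_i)\lambda_j$ are then related by the kernel $K_{St_i}$.
Additive constants only translate the hooks and the image of $\pi$. The factor $t_j-t_i$ is positive
for $j>i$. Flatness is preserved in both cases.
\end{proof}

The following inductive step is proved in Sections~\ref{s:4} and~\ref{s:5}.

\begin{proposition}\label{prop:step}
Let $2\leq k\leq n$ and let $T=\{t_1<\cdots<t_k\}\subset[1,2)$ be good. Suppose that $T'\cup\{t\}$ is good
for all proper subsets $T'\subset T$ and all $t>t_k$ sufficiently close to $t_k$.
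Then $T\cup\{t\}$ is good for all $t>t_k$ sufficiently close to $t_k$.
\end{proposition}

\begin{corollary}\label{cor:nodes}
There is a good set of $n+1$ nodes.
\end{corollary}

\begin{proof}
For $l=1,\ldots,n$ we construct $1=t_1<\cdots<t_l<u_l<2$ such that $T\cup\{t\}$ is good
for all $T\subseteq\{t_1,\ldots,t_l\}$ and all $t\in(t_l,u_l)$. The case $l=1$ is trivial.
To pass from $l$ to $l+1$, choose any $t_{l+1}\in(t_l,u_l)$. Sets $T$ that omit $t_{l+1}$
already have the required property. Sets $T$ that contain $t_{l+1}$ are good. We treat them in order
of increasing size, using Proposition~\ref{prop:step} once $|T|\geq2$. There are finitely many,
so one $u_{l+1}\in(t_{l+1},u_l)$ serves for all. Finally, choose $t_{n+1}\in(t_n,u_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the nodes from Corollary~\ref{cor:nodes} and a matrix $R$ with $Q=R^TR\in\mathcal Q$.
Put $a_i=(-1)^iR\gamma(t_i)$. The coefficients of the linear relation among the $\gamma(t_i)$ alternate
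in sign. Hence $P=\{z:\langle a_i,z\rangle\leq1\text{ for all } i\}$ is a simplex.
Varying $R$ near $I$ and translating, we obtain an open set of simplices.

Fix $y$ in the interior of $P$. Let $z$ be either $y$ or the foot of a normal from $y$. Then
$z-y=\sum_i\nu_ia_i$, where $\nu_i\geq0$, and $\nu_i=0$ unless $\langle a_i,z\rangle=1$.
Put $\lambda_i=(-1)^i\nu_i$ and $K=[K_\emptyset(t_i,t_j)]$. We have $(-1)^i\xi_i=\langle a_i,z-y\rangle$.
Therefore $(\xi_i,\lambda_i)$ lies on the hook $H_i$ with orientation $(-1)^i$ and corner
$\bigl((-1)^i(1-\langle a_i,y\rangle),\,0\bigr)$.

These vectors $\lambda$ lie on the curve defined by $H_1,\ldots,H_n$. We sort them according to the two
rays of $H_{n+1}$, assigning the corner to one of the rays. This gives a staircase with $k=n$ and $s\leq2$.
At most one of its points is flat, because a flat point comes from the common vertex of the first $n$ facets.
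All other points have weight at least one, and $z=y$ is not a foot. By \eqref{eq:all}, the number of normals is at most
\[
W\,\leq\, f(n+1)+2(n-1)\,\leq\,24n+48\log_2 n!\,\leq\,48\,n\log_2n .
\]
The last step uses $n!\leq(n/\sqrt2)^n$ for $n\geq2$. The lower bound is \eqref{eq:old}.
\end{proof}

\section{Collision of Two Nodes}\label{s:4}

Suppose that Proposition~\ref{prop:step} is false. Then there is a sequence of nodes
$t_{k+1}=t_k+\varepsilon$, with $\varepsilon\to0$, together with admissible matrices, non-conical curves,
and staircases $\cE$ that violate \eqref{eq:good}. We suppress the index of the sequence and
pass to subsequences freely. In particular, $|S|$ is constant, and $Q$ and $S$ converge.

We begin with some normalizations. The reflection $\lambda\mapsto-\lambda$ reverses all orientations
and the order of the steps, and it preserves $W,g,q,b$. So we can assume $o_k=1$.
After a translation, $\beta_1=\cdots=\beta_k=0$ and $\alpha_k=0$. The last hook now imposes
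\begin{equation}\label{eq:lasthook}
\xi_k\leq0\leq\lambda_k,\qquad \xi_k\lambda_k=0 .
\end{equation}
The curve is not conical, so we can rescale to get $\max_{i<k}|\alpha_i|=1$.
We assume that the $\alpha_i$ converge. We also discard flat regular points, as long as no step becomes empty.
This does not affect \eqref{eq:good}. Each step meets each non-flat line $\ell_A$ at most once,
and each line contains at most $k$ breakpoints. Hence the number of points of $\cE$ is bounded.
We label these points, and we assume that all combinatorial data are constant along the sequence.

The appropriate coordinates for the limit are
\[
\rho=\lambda_k+\lambda_{k+1},\qquad \mu=\varepsilon\lambda_{k+1},\qquad
\eta=(\xi_{k+1}-\xi_k)/\varepsilon .
\]
From now on, points are written as $x=(\lambda_1,\ldots,\lambda_{k-1},\rho,\mu)$. The numbers
$\xi_i$ are the values at the nodes of the polynomial
\[
u\,\,\mapsto\,\,\sum_{j<k}K_S(u,t_j)\,\lambda_j\,+\,K_S(u,t_k)\,\rho\,+\,
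\frac{K_S(u,t_k+\varepsilon)-K_S(u,t_k)}{\varepsilon}\,\mu .
\]
Hence $\xi_1,\ldots,\xi_k,\eta$ are linear forms in $x$ whose coefficients converge.
The limits of the hooks $H_1,\ldots,H_{k-1}$ define two curves on the good set of nodes $T$:
\begin{itemize}
\item In the hyperplane $\mu=0$ we get a curve $C'$ for the limit of the kernel $K_S$.
Its matrix is invertible, its projection is $(\xi_k,\rho)$, and its orientations are $o_i$.
\item In the hyperplane $\xi_k=0$ we get a curve $C''$ for the limit of the kernel $K_{St_k}$.
This follows from \eqref{eq:schur}, with the rescaling used in Lemma~\ref{lem:restrict}.
Its matrix is singular exactly when $K$ is, its projection is $(\eta,\mu)$, and its orientations are $-o_i$.
\end{itemize}

We can assume that each point of $\cE$ either converges or tends to infinity. We call it \emph{bounded}
or \emph{far} accordingly. A \emph{cluster} is the set of all bounded points with a given limit.

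\begin{lemma}\label{lem:cases}
All limits of bounded points satisfy $\xi_k\leq0$ and $\mu\leq0$. Either they all lie on $C'$,
or they all lie on $C''$.
\end{lemma}

\begin{proof}
We have $\varepsilon\lambda_k=\varepsilon\rho-\mu$. So \eqref{eq:lasthook} gives $\xi_k\leq0$, $\mu\leq0$ and
$\xi_k\mu=0$ in the limit. If a limit has $\xi_k<0$, then $\xi_{k+1}$ tends to a negative number and
$\lambda_{k+1}=\rho$ is bounded. If a limit has $\mu<0$, then $\xi_{k+1}=\varepsilon\eta\to0$ and
$\lambda_{k+1}\to-\infty$. Two points of these two kinds have incomparable projections, so they cannot both belong to $\cE$.
\end{proof}

In \emph{Case 1}, all limits lie on $C'$. We then put $\bar C=C'$ and $\pi_*=\pi$.
Otherwise we are in \emph{Case 2}, and we put $\bar C=C''$ and $\pi_*=(\xi_{k+1}/\varepsilon,\,\varepsilon\lambda_{k+1})$.
Let $\bar\pi$ be the projection of $\bar C$, and let $\bar o=\pm o_{k-1}$ be the orientation of its last hook.

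A limit is \emph{central} if $\xi_k=\mu=0$, and \emph{lateral} otherwise. We use the same words for
the corresponding clusters and their points. For a lateral point $x$ with limit $\bar x$, we have
$\pi_*(x)\to\bar\pi(\bar x)$. Central points are best seen at the intermediate scale
\begin{equation}\label{eq:middle}
\pi_0\,:=\,(\xi_{k+1}/\varepsilon,\,\lambda_{k+1})\,=\,(\eta,\rho)-(-\xi_k/\varepsilon,\,\lambda_k).
\end{equation}
The vector subtracted on the right is nonnegative, and one of its entries is zero.

\begin{lemma}\label{lem:central}
A central limit has order at most $k-2$. For two distinct central limits, the orders add up to at most $k-2$,
and one of the two has both larger $\eta$ and larger $\rho$.
\end{lemma}

\begin{proof}
Consider a central limit of order $k-1$. It has $\lambda_i=0$ for all $i<k$, so $\xi_k=\mu=0$ implies $\rho=0$.
Then all $\alpha_i$ tend to zero, contrary to our normalization. The bound on the sum is
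Lemma~\ref{lem:orders} for $C'$. Finally, apply Lemma~\ref{lem:sturm} to the difference of two central limits,
once on $C'$ and once on $C''$. It shows that the differences in $\rho$ and in $\eta$ are nonzero, and that
both have the sign opposite to that of the difference in $(\xi_{k-1},\lambda_{k-1})$.
\end{proof}

\begin{lemma}\label{lem:far}
Far points are regular, and they precede all bounded points. Each step contains at most two non-flat far points.
For such a point, both coordinates of $\pi_0$ tend to $-\infty$. If $\bar o=1$, then the same holds for $\pi_*$.
\end{lemma}

\begin{proof}
Let $x$ be far and let $z=\lim x/\|x\|$. Then $z$ satisfies the first $k-1$ hook conditions, with all corners
moved to the origin. It also satisfies $\xi_k\leq0$, $\mu\leq0$ and $\xi_k\mu=0$.

If $\mu(z)=0$, we apply Lemma~\ref{lem:cone} to the matrix of $C'$. It gives $o_{k-1}=1$, $\xi_k(z)<0$
and $\rho(z)<0$. Thus $x$ lies on the open horizontal ray of $H_k$, and $\xi_{k+1},\lambda_{k+1}\to-\infty$.
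If $\mu(z)<0$, we apply that lemma to the matrix of $C''$, and we find $o_{k-1}=-1$. Now $x$ lies on the open
vertical ray of $H_k$, and $\varepsilon\lambda_{k+1}\to-\infty$. Moreover, $\xi_{k+1}/\varepsilon=\eta\to-\infty$
unless $x$ is flat.

The sign $o_{k-1}$ thus determines which alternative occurs. By Lemma~\ref{lem:cone}, all far points are regular
and lie on two fixed lines $\ell_A$. They precede the bounded points, since $\xi_{k+1}$ and
$\varepsilon\lambda_{k+1}$ are bounded on the latter. The condition $\bar o=1$ selects the first
alternative in Case~1 and the second in Case~2.
\end{proof}

\begin{lemma}\label{lem:order}
Clusters are intervals in the order on $\cE$, and lateral clusters precede central ones. Their limits are
ordered in the same way by $\bar\pi$. A step that contains both lateral and central points is horizontal
in Case~1 and vertical in Case~2.
\end{lemma}

\begin{proof}
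Distinct lateral limits have distinct images under $\bar\pi$, and $\pi_*$ converges to $\bar\pi$ on lateral points.
So lateral clusters do not interleave. Next let $x,x'$ be central, and suppose the limit of $x'$ has larger $\eta$
and $\rho$ than that of $x$. By \eqref{eq:middle}, one coordinate of $\pi_0(x')$ exceeds the same coordinate of $\pi_0(x)$.
Hence $x$ precedes $x'$.

In Case~1, $\xi_{k+1}$ has a negative limit at a lateral point $x$, and it tends to zero at a central point $x'$.
So $x$ precedes $x'$, and a common step is horizontal. We also have
$\rho(x)=\lambda_{k+1}(x)\leq\lambda_{k+1}(x')\leq\rho(x')$, which orders the limits.
In Case~2, use $\varepsilon\lambda_{k+1}$ and $\eta$ in place of $\xi_{k+1}$ and $\rho$.
\end{proof}

We distinguish three types of central clusters $Y$, according to the first step $E$ that meets $Y$:
\begin{itemize}
\item $Y$ is \emph{leading} if $E$ contains no bounded point that precedes $Y$.
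\item $Y$ is \emph{attached} if $E$ contains lateral points, and their limits have the same $\rho$ (in Case~1)
or the same $\eta$ (in Case~2) as the limit of $Y$.
\item Otherwise $Y$ is \emph{trailing}.
\end{itemize}
By Lemmas~\ref{lem:central} and~\ref{lem:order}, only the first central cluster can be attached.

\begin{lemma}\label{lem:trailing}
Let $Y$ be trailing, with first step $E$. If $E$ is horizontal, then $E\cap Y$ lies on the open vertical ray of $H_k$.
If $E$ is vertical, then $E\cap Y$ lies on the open horizontal ray.
\end{lemma}

\begin{proof}
Let $x\in E$ be a bounded point that precedes $Y$, and let $x'\in E\cap Y$. Suppose $E$ is horizontal.
The limit of $x$ has smaller $\rho$ than that of $x'$, either by Lemma~\ref{lem:central} or because $Y$ is not attached.
Hence $\lambda_{k+1}(x')=\lambda_{k+1}(x)\leq\rho(x)<\rho(x')$, which means $\lambda_k(x')>0$.
If $E$ is vertical, the same argument with the first coordinate of \eqref{eq:middle} gives $\xi_k(x')<0$.
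\end{proof}

Suppose that central points exist. We define the \emph{limit staircase} $\bar\cE$ on $\bar C$ as follows.
For each step of $\cE$ that has lateral points, take the set of their limits. If there is an attached cluster, add its limit
to the last of these sets. If a lateral breakpoint now occurs in more than two sets, keep only the first and the last of them.
Finally, append the set of all central limits as one more step. By Lemma~\ref{lem:order}, this is a staircase.
It has at most $s+1$ steps, so it lies in the range covered by the goodness of $T$.

\section{Weights in the Limit}\label{s:5}

We now show that the staircases from Section~\ref{s:4} satisfy \eqref{eq:good}. This contradiction
proves Proposition~\ref{prop:step}. We assume $\chi=0$ until the last part of the proof, so all matrices
that occur are invertible. Put
\[
M:=k-1+g\qquad\text{and}\qquad \Phi:=W-f(M)+20q .
\]
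Our goal is the inequality $\Phi\leq10+4b$.

Let $h$ be the number of steps that contain only far points. Put $m=1$ if some step contains
both a bounded point and a non-flat far point, and $m=0$ otherwise. Such a step is unique, and it contains
the first bounded point. By Lemma~\ref{lem:far}, the far points have total weight at most $2h+2m$.

If all points are far, then $W\leq2q+2$ and $f(M)\geq f(1+q)\geq 2+22q$, so $\Phi\leq0$.
If there are bounded points but no central ones, then the bounded points lie on one open ray of $H_k$.
We remove $t_k$ by Lemma~\ref{lem:restrict} and apply \eqref{eq:all}. This gives
$W\leq f(M-h)-20(q-h)+2h+2$, so $\Phi\leq2$. We may therefore assume that central points exist.

Bars indicate invariants of $\bar\cE$. Thus $\bar M=k-2+\bar g$ and $\bar\Phi=\bar W-f(\bar M)+20\bar q$.
We claim that
\begin{equation}\label{eq:phibar}
\bar\Phi\,\leq\,\begin{cases}10+4\bar b&\text{if $\bar C$ is not conical},\\ 22&\text{if $\bar C$ is conical}.\end{cases}
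\end{equation}
The first line holds because $T$ is good. If $\bar C$ is conical, then all central limits are regular, by
Lemmas~\ref{lem:cone} and~\ref{lem:central}. If its apex belongs to $\bar\cE$, then the last gap exists and is open,
so $\bar q\geq1$. Hence $f(\bar M)\geq f(k-1+\bar c/2)+22(\bar q-1)$. If the apex does not belong to $\bar\cE$,
we use $f(\bar M)\geq22\bar q-20$. In both cases, \eqref{eq:conical} gives $\bar\Phi\leq22$.

Each cluster $Y$ inherits a staircase, with invariants $W_Y,g_Y,q_Y$. Let $\delta_Y,d_Y,w_Y$ be the values of
$\delta,d,w$ at its limit in $\bar\cE$. We have $d_Y\leq\bar M$. This is clear if $\delta_Y\leq k-2$,
and it follows from $\bar q\geq1$ if $\delta_Y=k-1$.

Consider an index $i<k$ for which the limit of $Y$ is not at the corner of $H_i$. Then $Y$ lies on one open
ray of $H_i$, and Lemma~\ref{lem:restrict} removes $t_i$. If $Y$ is lateral, we remove $t_k$ as well.
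What remains is the \emph{local curve} of $Y$. It has $\delta_Y$ hooks if $Y$ is lateral, and
$\delta_Y+1$ hooks if $Y$ is central. In either case there are fewer than $k$ hooks, so
its matrix is good by the hypothesis of Proposition~\ref{prop:step}.

A lateral cluster with $\delta_Y=0$ has one point in each step that it meets. So $W_Y=w_Y$, and its gaps
remain open gaps of $\bar\cE$. We leave these clusters out of all sums below.
For every other cluster, put $\iota_Y=1$ if $Y$ is leading, or if $Y$ is attached and $\delta_Y\geq1$.
Otherwise put $\iota_Y=0$. We define
\[
p_Y:=\delta_Y+g_Y+\iota_Y-d_Y\qquad\text{and}\qquad r_Y:=q_Y+\iota_Y .
\]
The number $p_Y$ is a nonnegative multiple of $\frac12$.

\begin{lemma}\label{lem:gaps}
We have $\,M=\bar M+h+\sum_Yp_Y\,$ and $\,q=\bar q-1+h+\sum_Yr_Y$.
\end{lemma}

\begin{proof}
We list the changes in the gaps when passing from $\cE$ to $\bar\cE$. The $h$ open gaps that follow
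the steps without bounded points disappear. The gaps inside a lateral cluster with $\delta_Y\geq1$, if there are any,
are replaced by one closed gap. The gaps inside central clusters disappear. So does the open gap before
each leading cluster, unless that cluster is the very first one. Finally, if lateral clusters exist, then a gap
appears before the last step of $\bar\cE$. It is closed exactly when there is an attached cluster with $\delta_Y\geq1$.
Note that the very first cluster is a leading central cluster exactly when there are no lateral clusters. Adding up, we find
$g-\bar g=h+\sum p_Y-1$ and $q-\bar q=h+\sum r_Y-1$.
\end{proof}

The \emph{excess} of a cluster is
\[
e_Y\,:=\,W_Y-w_Y+20r_Y-\bigl(f(\bar M+p_Y)-f(\bar M)\bigr).
\]
Convexity gives $f(M)-f(\bar M)\geq22h+\sum_Y\bigl(f(\bar M+p_Y)-f(\bar M)\bigr)$.
Together with Lemma~\ref{lem:gaps}, this yields
\begin{equation}\label{eq:master}
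\Phi\,\,\leq\,\,\bar\Phi-20+2m+\sum_Ye_Y .
\end{equation}
Since $d_Y\leq\bar M$, convexity also shows that
\begin{equation}\label{eq:excess}
e_Y\,\,\leq\,\,W_Y+20r_Y-f(\delta_Y+g_Y+\iota_Y)\qquad\text{if }\delta_Y\geq1.
\end{equation}

A central cluster is \emph{heavy} if $2\delta_Y\geq k-1$. By Lemma~\ref{lem:central}, there is at most one.
It is \emph{exceptional} if its local curve is conical, the apex belongs to $Y$, and $r_Y=1$.

\begin{lemma}\label{lem:excess}
The excess satisfies the following bounds.
\begin{itemize}
\item[\rm(a)] If $Y$ is not heavy, then $e_Y\leq0$.
\item[\rm(b)] If $Y$ is central and not heavy, $p_Y>0$ and $k\geq4$, then $e_Y\leq-2$.
\item[\rm(c)] If $Y$ is heavy but not exceptional, then $e_Y\leq14$.
\item[\rm(d)] If $Y$ is exceptional, then $e_Y\leq20+2q_Y$.
\end{itemize}
\end{lemma}

\begin{proof}
For a lateral cluster, \eqref{eq:all} gives $W_Y\leq f(\delta_Y+g_Y)-20q_Y$. Hence $e_Y\leq0$ by \eqref{eq:excess}.

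Next let $Y$ be central with $\delta_Y=0$. Its local curve has one hook, so it is conical.
Since $f$ has slope $22$ on $[1,2]$, the bound \eqref{eq:conical} reads $W_Y\leq2+22(g_Y-q_Y)+2q_Y$.
We also have $p_Y=g_Y+\iota_Y$ and $f(\bar M+p_Y)-f(\bar M)\geq22p_Y$. Therefore
\[
e_Y\,\leq\,2-w_Y-2\iota_Y .
\]
If $Y$ is leading, then $\iota_Y=1$. If $Y$ is attached, then $w_Y=2$. If $Y$ is trailing, then $w_Y=1$,
and by Lemma~\ref{lem:trailing} its first step contains just one point of $Y$, which is regular.
That step contributes one rather than two to \eqref{eq:conical}. So $e_Y\leq0$ for all three types.
If $k\geq4$, then $\bar M\geq2$, and we can replace $22p_Y$ by $70p_Y$. This proves (b) for such clusters.

Now let $Y$ be central with $\delta_Y\geq1$. If $p_Y=0$, then $Y$ is trailing and meets only one step.
By Lemma~\ref{lem:trailing}, we can remove $t_k$ too. Then \eqref{eq:all} gives $W_Y\leq f(\delta_Y)$, so $e_Y\leq0$.
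Suppose that $p_Y>0$. We bound the right side of \eqref{eq:excess} in three cases.
\begin{itemize}
\item The local curve is not conical. By \eqref{eq:good}, $W_Y\leq f(\delta_Y+g_Y)-20q_Y+14$.
The right side is at most $14+20\iota_Y-22\iota_Y\leq14$.
\item The local curve is conical, and its apex is not in $Y$. Then $g_Y=q_Y$ and $W_Y\leq2q_Y+2$.
Since $f(\delta_Y+r_Y)\geq2+22r_Y$, the right side is at most $0$.
\item The local curve is conical, and its apex is in $Y$. Suppose $r_Y=0$. Then $Y$ is trailing, and it has
exactly two steps, which share the apex. This contradicts Lemma~\ref{lem:trailing}. Hence $r_Y\geq1$.
By \eqref{eq:conical}, $W_Y\leq f(\delta_Y+1+g_Y-q_Y)+2q_Y$. The right side is therefore at most
$2q_Y+20r_Y-70(r_Y-1)$. This is negative for $r_Y\geq2$, and it equals $20+2q_Y\leq22$ for $r_Y=1$.
\end{itemize}
This proves (c) and (d). If $Y$ is not heavy, then $\bar M\geq k-2\geq2\delta_Y$. The slopes of $f$ on
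$[\bar M,\bar M+\frac12]$ then exceed its slope on $[d_Y,d_Y+\frac12]\subset[\delta_Y,\delta_Y+1]$ by at least $48$.
Since $p_Y\geq\frac12$, the estimate \eqref{eq:excess} improves by $24$. Thus $e_Y\leq22-24=-2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
If $\bar C$ is conical, then no cluster is heavy. By \eqref{eq:phibar}, \eqref{eq:master} and
Lemma~\ref{lem:excess}, we get $\Phi\leq22-20+2=4$. Suppose that $\bar C$ is not conical.
If there is no exceptional cluster, then $\Phi\leq14-20+2+14=10$.

It remains to treat an exceptional cluster $Y$. Here \eqref{eq:master} gives
\begin{equation}\label{eq:last}
\Phi\,\,\leq\,\,10+4\bar b+2m+2q_Y+\sum_{Z\neq Y}e_Z ,
\end{equation}
where $q_Y\leq1$ and all $e_Z\leq0$. Let $v\in Y$ be the apex of the local curve and $\bar v$ its limit.
The point $v$ is at the corner of $H_k$, and its order is $\delta_Y+1>k/2$.
By Lemma~\ref{lem:orders}, no point of $\bar C$ other than $\bar v$ has order greater than $(k-1)/2$.
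So $\bar v$ is the only point that can cause $\bar b=1$.

First suppose $b=0$. Then $v\in E_1$. By Lemma~\ref{lem:trailing}, $Y$ is not trailing, so $\iota_Y=1$ and $q_Y=0$.
By \eqref{eq:middle}, $\pi_0(v)$ is bounded, so Lemma~\ref{lem:far} gives $m=0$. No step after $E_1$
has lateral points, and if $E_1$ has any, then $Y$ is attached. Thus $\bar v$ lies in every step of $\bar\cE$,
and $\bar b=0$. We conclude that $\Phi\leq10$.

If $b=1$ and $\bar b=0$, then \eqref{eq:last} gives $\Phi\leq14$, as desired.

Now suppose $b=\bar b=1$. Then $\bar v$ is at the corner of the last hook of $\bar C$, and
$(k-1)/2<\delta_Y\leq k-2$, so $k\geq4$. The point $\bar v$ lies in the last step of $\bar\cE$ but not in its outer step.
Hence $\bar o=1$, and lateral points exist. The first bounded point is lateral, so $\pi_*$ is bounded there.
Lemma~\ref{lem:far} now gives $m=0$. If $q_Y=0$, we are done.

So let $q_Y=1$. Then $Y$ is trailing. Let $E$ be its first step. The last two hooks of the local curve
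come from $H_{k-1}$ and $H_k$, with unchanged orientations. In Case~1 we have $o_{k-1}=o_k$.
By Lemma~\ref{lem:cone}, $Y\setminus\{v\}$ lies on the horizontal ray of $H_k$, so $E$ is vertical by Lemma~\ref{lem:trailing}.
In Case~2 we have $o_{k-1}=-o_k$, and the same lemmas show that $E$ is horizontal.
In both cases $E$ has no lateral point, by Lemma~\ref{lem:order}. Hence the earliest cluster $Z$ that meets $E$
is central, and it differs from $Y$. This cluster is either leading or meets an earlier step, so $p_Z>0$.
Lemma~\ref{lem:excess}(b) gives $e_Z\leq-2$, and \eqref{eq:last} yields $\Phi\leq14$.
This completes the proof for $\chi=0$.

Finally, let $\chi=1$. We must show that $\Phi\leq10+4b+2(k-1)$. Section~\ref{s:4} and Lemma~\ref{lem:gaps}
did not use invertibility of $K$, and flat far points have weight zero. If there are no central points, then
our use of \eqref{eq:all} adds at most $2(k-2)$. Otherwise, we go through the estimates that change.

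The local matrix of a lateral cluster is singular exactly when its limit is flat on $\bar C$.
In that event, if $\delta_Y=0$, then $W_Y=w_Y=0$. If $\delta_Y\geq1$, then $w_Y$ and the bound for $W_Y$
both increase by $2(\delta_Y-1)$. So the estimates for lateral clusters remain valid.

The local matrix of a central cluster is singular exactly when its limit satisfies $\xi_i=\alpha_i$ for all $i<k$.
There is at most one such cluster $Y_0$, because the matrix of $C'$ is invertible. All other central clusters are unaffected.
The bounds for $W_{Y_0}$ increase by at most $2\delta_{Y_0}$.

In Case~1, the matrix of $\bar C$ is invertible. So nothing else changes, and the total increase is at most
$2\delta_{Y_0}\leq2(k-1)$. In Case~2, the bound \eqref{eq:phibar} increases by $2(k-2)$, and the limit of $Y_0$ is flat.
If $\delta_{Y_0}\geq1$, then its weight increases by $2(\delta_{Y_0}-1)$. If $\delta_{Y_0}=0$, then its weight
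decreases by at most $2$. Either way, the bound for $e_{Y_0}$ increases by at most $2$.
The total increase is again at most $2(k-1)$.
\end{proof}

The logarithm in Theorem~\ref{thm:main} enters at one place. In the proof of Lemma~\ref{lem:excess}, the slope
of $f$ has to grow by a constant whenever its argument doubles. We leave open whether $\cN_n=O(n)$.

\end{document}
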